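# Two stars and Cauchy–Schwarz: a short proof of the ℓ² cutoff for continuous-time conjugacy class walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saloff-Coste and Zúñiga proved that the continuous-time walk generated by a conjugacy class of $S_n$ with growing support has an $\ell^2$ cutoff at time $\frac n2\log n$. Their proof rests on three deep character estimates. We replace these by the probability of not jumping, for the lower bound, and by the Cauchy–Schwarz inequality, for the upper bound. The argument covers every nontrivial class, as they conjectured. We also give short proofs of their two explicit bounds for transposition shuffles.

## 1. Introduction

Let $C\ne\{\mathrm{id}\}$ be a conjugacy class of $S_n$. Put $G=A_n$ if $C$ is even and $G=S_n$ if $C$ is odd. Let $q$ be the uniform measure on $C$, and set

$$h_t=e^{-t}\sum_{m\ge0}\frac{t^m}{m!}\,q^{*m},\qquad d_2(\mu)^2=|G|\sum_{g\in G}\Big(\mu(g)-\frac1{|G|}\Big)^2=|G|\sum_{g\in G}\mu(g)^2-1 .$$

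The main theorem of Saloff-Coste and Zúñiga [SZ] says the following. If the number of points moved by an element of $C=C_n$ tends to infinity, then for every $\varepsilon\in(0,1)$,

$$d_2\big(h_{(1-\varepsilon)\frac n2\log n}\big)\to\infty,\qquad d_2\big(h_{(1+\varepsilon)\frac n2\log n}\big)\to0. \tag{1}$$

This is their Theorem 1.3 for cycles of odd length, and their Theorems 5.1, 5.6 and 5.13 in general. They also treat transpositions and 4-cycles, and conjecture in §5.5 that (1) holds for all nontrivial classes.

### Previous proofs

The lower bound in [SZ] uses the hook length formula and the character bounds of Roichman [R] and Rattan–Śniady [RS]. The upper bound is deduced from the discrete-time mixing theorem of Müller and Schlage-Puchta [MS], which rests on their uniform character bound.

Sharper inputs are now available. Hough [H] bounds characters on cycles by estimating contour integrals. Olesker-Taylor, Teyssier and Thévenin [OTT] prove an optimal uniform bound, using the Naruse hook formula and the Larsen–Shalev bounds. Every route to the upper bound in (1) that I know passes through an estimate of this kind. The probabilistic approach of Berestycki and Şengül [BS] concerns total variation, which does not control $d_2$.

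### What is new

We prove the following without any of these estimates.

**Theorem A.** Let $C$ be any nontrivial conjugacy class of $S_n$.

1. If $0\le t\le\frac n2(\log n-c)$, then $d_2(h_t)^2\ge e^{(c-1)n}-1$.
2. If $n>20$, $c\ge3$ and $(1-\frac{20}n)\,t\ge\frac n2(\log n+c)$, then $d_2(h_t)\le 6e^{-c/2}$.

In particular, (1) holds uniformly over all nontrivial classes, with a window of size $O(n)$.

The key step is Lemma 1, which compares other classes with the 3-cycles. The only character formula needed is the one for a transposition. Section 3 is a complete proof of [SZ, Theorem 1.3], and Section 4 extends it to all classes. I have not seen the bounded-support case of the conjecture stated as a theorem, although it could presumably also be extracted from the sharp character estimates now known.

Section 5 proves the other two theorems in the introduction of [SZ]. It is not used for Theorem A.

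**Theorem B.** Let $G=S_n$, $n\ge2$, $c\ge0$, and let $t$ be an integer. Let $a,b$ be independent and uniform in $\{1,\dots,n\}$, with the convention $(a\,a)=\mathrm{id}$.

1. If $q$ is the law of $(a\,b)$ and $t\ge\frac n2(\log n+c)$, then $d_2(q^{*t})\le\sqrt3\,e^{-c}$.
2. If $q$ is the law of $(1\,a)$ and $t\ge n(\log n+c)$, then $d_2(q^{*t})\le\sqrt2\,e^{-c}$.

Part 1 is due to Diaconis and Shahshahani [DS] with an unspecified constant. In [SZ, Theorem 1.1] it is proved with constant 2 for $n>14$, by several pages of estimates. Part 2 is [SZ, Theorem 1.2]. Its proof here is essentially theirs, with the negative eigenvalues accounted for.

**Borrowed ideas.** The Fourier method and the bounds (3) and (8) come from [DS]. Averages of star transpositions are used to compute characters of the infinite symmetric group by Okounkov [O], following Olshanski; see also Gohm and Köstler [GK]. Lemma 1 is an inequality in that spirit for finite $n$.

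## 2. Textbook facts

Let $\rho_\lambda$ be the unitary irreducible representation of $S_n$ indexed by a partition $\lambda$. Write $d_\lambda$ for its dimension and $\lambda'$ for the conjugate partition. Put

$$r_\lambda(g)=\frac{\operatorname{tr}\rho_\lambda(g)}{d_\lambda}\in[-1,1],\qquad \Delta_\lambda(g)=1-r_\lambda(g)\ge0 .$$

Besides Schur's lemma and Plancherel's formula, we use two standard facts; see [D, S].

**Contents.** The content of a box is its column index minus its row index. By Frobenius's formula, the sum $T_n$ of all transpositions acts in $\rho_\lambda$ as the sum of the contents of $\lambda$. This scalar equals $\frac12\big(\sum_i\lambda_i^2-\sum_i(\lambda_i')^2\big)$.

Let $J=T_n-T_{n-1}=\sum_{i<n}(i\,n)$. By the branching rule, the eigenvalues of $\rho_\lambda(J)$ are the contents of the removable boxes of $\lambda$. Hence

$$\operatorname{spec}\rho_\lambda(J)\subset[\,1-\lambda_1',\ \lambda_1-1\,]. \tag{2}$$

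**Dimensions.** The number $d_\lambda=d_{\lambda'}$ counts standard tableaux. Choosing the entries outside the first row gives $d_{(n-j,\mu)}\le\binom nj d_\mu$. Since $\sum_{\mu\vdash j}d_\mu^2=j!$,

$$\sum_{\lambda:\ \lambda_1=n-j}d_\lambda^2\le\binom nj^2j!\le\frac{n^{2j}}{j!}. \tag{3}$$

The same holds with $\lambda_1'$ in place of $\lambda_1$.

Permutations are composed from right to left. Thus, if $\pi$ fixes $b$ and $a\neq b$, then $(a\,b)\pi$ is obtained from $\pi$ by inserting $b$ into the cycle of $a$, just before $a$.

## 3. The cutoff for long cycles

### The lower bound

With probability $e^{-t}$ the walk has not jumped, so $h_t(\mathrm{id})\ge e^{-t}$. Since $|G|\ge n!/2\ge(n/e)^n$,

$$d_2(h_t)^2\ge (n/e)^n e^{-2t}-1 .$$

This proves Theorem A(1), in fact for an arbitrary step distribution on $G$.

### Comparison with 3-cycles

Fix $\lambda$ and drop it from the notation. Give matrices the norm $\|X\|^2=\operatorname{tr}(X^*X)/d$.

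Call a nonempty set $P\subset S_n$ a *$\nu$-clique* if $p^{-1}p'$ is conjugate to the permutation $\nu$ for all distinct $p,p'\in P$. Let $N=|P|$ and $X_P=\frac1N\sum_{p\in P}\rho(p)$. Expanding the square gives

$$\|X_P\|^2=\frac1N+\Big(1-\frac1N\Big)r(\nu)=1-\Big(1-\frac1N\Big)\Delta(\nu). \tag{4}$$

**Lemma 1.** Let $P,P'$ be $\nu$-cliques of size $N$, and let $\pi,\sigma\in S_n$. Suppose $pp'\pi$ is conjugate to $\sigma$ for all $p\in P$ and $p'\in P'$. Then

$$\Delta(\sigma)\ge\Big(1-\frac1N\Big)\Delta(\nu).$$

*Proof.* By Cauchy–Schwarz and the unitarity of $\rho(\pi)$,

$$r(\sigma)=\tfrac1d\operatorname{tr}\big(X_PX_{P'}\rho(\pi)\big)\le\|X_P\|\,\|X_{P'}\| .$$

Now apply (4). ∎

Let $\gamma$ denote a 3-cycle. A *star* is a set of transpositions $\{(a\,u):u\in U\}$ with $a\notin U$. Every star is a $\gamma$-clique.

Let $4\le k\le n$. Take a $(k-2)$-cycle $\pi$ with support $U$, and distinct points $b,b'\notin U$. By the insertion rule, $(b\,u)(b'\,v)\pi$ is a $k$-cycle for all $u,v\in U$, including $u=v$. Lemma 1 gives

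$$\Delta(k\text{-cycle})\ge\Big(1-\frac1{k-2}\Big)\Delta(\gamma). \tag{5}$$

To bound $\Delta(\gamma)$, put

$$j=j(\lambda)=n-\max(\lambda_1,\lambda_1'),\qquad x=j/n,\qquad y=\min(1,2x).$$

Take the full star $P=\{(i\,n):i<n\}$, for which $X_P=\rho(J)/(n-1)$. This matrix is Hermitian, so (2) gives $\|X_P\|\le\frac{n-j-1}{n-1}\le1-x$. By (4),

$$\Delta(\gamma)\ge1-\|X_P\|^2\ge x(2-x)\ge x(2-y). \tag{6}$$

The last weakening will let us include transpositions later.

### Summation

**Lemma 2.** Let $\sigma\in C$ and $0<\theta\le1$. Suppose $\Delta_\lambda(\sigma)\ge\theta x(2-y)$ for every $\lambda$. If $c\ge3$ and $\theta t\ge\frac n2(\log n+c)$, then $d_2(h_t)\le6e^{-c/2}$.

*Proof.* By Schur's lemma, $h_t$ acts in $\rho_\lambda$ as the scalar $e^{-t\Delta_\lambda(\sigma)}$. Plancherel's formula on $S_n$ gives

$$d_2(h_t)^2=\frac{|G|}{n!}\sum_\lambda d_\lambda^2e^{-2t\Delta_\lambda(\sigma)}-1 .$$

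The terms with $j=0$ come from the trivial and sign representations. Together with the $-1$, they contribute $0$ if $C$ is even and $e^{-4t}\le e^{-c}$ if $C$ is odd.

For $j\ge1$ we have $2t\Delta_\lambda(\sigma)\ge j(2-y)\log n+cj$. Since $0\le y\le 1$, Bernoulli's inequality gives $n^y\le1+ny\le3j$. By (3) and $j!\ge(j/e)^j$, the partitions with a given $j$ contribute at most

$$2\,\frac{n^{2j}}{j!}\,n^{-j(2-y)}e^{-cj}=2\,\frac{(n^ye^{-c})^j}{j!}\le2\,(3e^{1-c})^j .$$

As $3e^{1-c}\le\frac12$, the total is at most $(1+12e)e^{-c}\le36e^{-c}$. ∎

By (5) and (6), Lemma 2 applies to $k$-cycles with $\theta=1-1/(k-2)$. If $k\to\infty$ and $t=(1+\varepsilon)\frac n2\log n$, we may take

$$c=\big(\theta(1+\varepsilon)-1\big)\log n\to\infty .$$

Together with the lower bound, this proves [SZ, Theorem 1.3].

## 4. All conjugacy classes

Two more choices of cliques give the general comparison.

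**Lemma 3.** Let $n>20$, and let $\sigma$ be neither the identity nor a transposition. Then $\Delta_\lambda(\sigma)\ge(1-\frac{20}n)\Delta_\lambda(\gamma)$ for every $\lambda$.

*Proof.* Let $f$ be the number of fixed points of $\sigma$.

*Stars on the fixed points.* If $\sigma$ has a cycle of length at least 3, choose consecutive points $b'\mapsto b\mapsto a$ in it and put $a'=a$. Otherwise, choose two of its 2-cycles, $(a\,b)$ and $(a'\,b')$. Deleting $b$ and $b'$ from their cycles gives a permutation $\pi$ with

$$\sigma=(a\,b)(a'\,b')\pi .$$

The set $B=\operatorname{Fix}(\sigma)\cup\{b,b'\}$ is fixed pointwise by $\pi$ and contains neither $a$ nor $a'$. Conjugating by permutations of $B$ shows that $(a\,u)(a'\,v)\pi$ is conjugate to $\sigma$ for all distinct $u,v\in B$.

Let $u$ and $v$ range over disjoint subsets of $B$, each of size $\lfloor(f+2)/2\rfloor\ge(f+1)/2$. Lemma 1 gives

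$$\Delta(\sigma)\ge\Big(1-\frac2{f+1}\Big)\Delta(\gamma). \tag{7}$$

This suffices when $f\ge n/10$.

*Stars on the moved points.* Suppose $f<n/10$. From each cycle of length $l\ge2$, choose $\lfloor l/2\rfloor\ge l/3$ points, no two cyclically consecutive. These form a set $W$ with $W\cap\sigma(W)=\emptyset$ and $|W|\ge 3n/10$. Inside $W$, choose two stars with disjoint vertex sets, each consisting of

$$N=\lfloor|W|/2\rfloor-1\ge\frac{3n}{20}-\frac32\ge\frac n{14}$$

transpositions.

For a permutation $g$ of $W$, put $\tilde g=g\cdot\sigma g\sigma^{-1}$. This consists of two copies of $g$, acting on the disjoint sets $W$ and $\sigma(W)$. So $g\mapsto\tilde g$ is an injective homomorphism. It sends each star to a $\nu$-clique, where $\nu$ is a product of two disjoint 3-cycles.

Take $s$ in the first star and $s'$ in the second. Then $g=ss'$ is an involution, so $\tilde s\,\tilde s'\sigma=g\sigma g$ is conjugate to $\sigma$. Apply Lemma 1, and then apply (7) to $\nu$, which has $n-6$ fixed points:

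$$\Delta(\sigma)\ge\Big(1-\frac{14}n\Big)\Delta(\nu)\ge\Big(1-\frac{14}n\Big)\Big(1-\frac2{n-5}\Big)\Delta(\gamma)\ge\Big(1-\frac{20}n\Big)\Delta(\gamma).\qquad∎$$

**Proof of Theorem A(2).** Unless $C$ is the class of transpositions, combine Lemma 3, (6) and Lemma 2.

For transpositions, define on $[0,1]$ the decreasing function

$$F(z)=\min\{1-z,\ (1-z)^2+z^2\}=1-z\big(2-\min(1,2z)\big).$$

The sum $\sum_i\lambda_i^2$ is at most $n\lambda_1$, and also at most $\lambda_1^2+(n-\lambda_1)^2$. Thus

$$\frac1{n^2}\sum_i\lambda_i^2\le F(1-\lambda_1/n). \tag{8}$$

For a transposition $\tau$, Frobenius's formula now gives

$$r_\lambda(\tau)\le\frac{\sum_i\lambda_i^2-n}{n^2-n}\le\frac{\sum_i\lambda_i^2}{n^2}\le F(1-\lambda_1/n)\le F(x)=1-x(2-y).$$

So Lemma 2 applies with $\theta=1$. ∎

## 5. The two discrete-time bounds

### Proof of Theorem B(1)

Here $q=(n\cdot\mathrm{id}+2T_n)/n^2$ acts in $\rho_\lambda$ as the scalar

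$$\beta_\lambda=\frac{n+\sum_i\lambda_i^2-\sum_i(\lambda_i')^2}{n^2},$$

and $d_2(q^{*t})^2=\sum_{\lambda\ne(n)}d_\lambda^2\beta_\lambda^{2t}$.

In this proof, put $j=n-\lambda_1$ and $x=j/n$. Since $m^2\ge3m-2$ for integers $m$, summing over the $\lambda_1$ columns gives $\sum_i(\lambda_i')^2\ge n+2j$. By (8), for $j\ge1$,

$$\beta_\lambda\le F(x)-\frac{2x}n\le1-\frac2n. \tag{9}$$

Also $\beta_\lambda+\beta_{\lambda'}=2/n$. So if $\beta_\lambda<0$, then

$$|\beta_\lambda|=\beta_{\lambda'}-2/n\le(1-2/n)\beta_{\lambda'} .$$

In particular, $|\beta_\lambda|\le e^{-2/n}$ for every $\lambda\ne(n)$. Since $2t\ge n\log n+cn$, it follows that

$$d_2(q^{*t})^2\le e^{-2c}\Big(Z+\frac{1+Z}{n^2}\Big),\qquad Z=\sum_{\lambda\ne(n),\ \beta_\lambda>0}d_\lambda^2\,\beta_\lambda^{\,n\log n}.$$

It suffices to prove $Z\le13/6$, because the bracket is then at most $71/24<3$.

Put $\phi=\frac23\min(1,2x)^2$. We claim that

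$$\log F(x)+2x\le x\phi,\qquad 3\phi F(x)\le2x. \tag{10}$$

- For $x\le\frac12$, we have $\phi=8x^2/3$. The first inequality follows by integrating $(\log F+2x)'=4x^2/F\le8x^2$ from $0$. The second follows from $4xF\le4x(1-x)\le1$.
- For $x\ge\frac12$, we have $\phi=2/3$. The function $\log F+2x$ decreases on this range, so it is at most $\frac13\le x\phi$. Also $3\phi F=2(1-x)\le2x$.

By (9) and (10), a positive $\beta_\lambda$ satisfies $\beta_\lambda\le F(x)e^{-3\phi/n}$, and hence

$$\beta_\lambda^{\,n\log n}\le n^{-2j+(j-3)\phi}.$$

Moreover,

$$\binom nj^2j!=\frac{n^{2j}}{j!}\prod_{i=0}^{j-1}\Big(1-\frac in\Big)^2\le\frac{n^{2j}}{j!}\,e^{-(j-1)x}.$$

By (3), the partitions with a given $j$ therefore contribute at most

$$\frac{e^{-(j-1)x}\,n^{(j-3)\phi}}{j!} \tag{11}$$

to $Z$. For $j=1,2$ this is at most $1/j!$.

For $j\ge3$, note that $\phi\log\frac1x\le\frac83x^2\log\frac1x\le\frac8{3e}x\le x$. Thus $n^\phi=j^\phi x^{-\phi}\le j^{2/3}e^x$, and (11) is at most

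$$w_j=\frac{j^{2(j-3)/3}}{j!}.$$

We have $w_3=1/6$ and

$$\Big(\frac{w_{j+1}}{w_j}\Big)^3=\frac1j\Big(1+\frac1j\Big)^{2j-7}.$$

This equals $1/4$ for $j=3$. For $j\ge4$ it is at most $e^{2-7/j}/j\le e/7$, using $se^{-s}\le1/e$ with $s=7/j$. Both values are below $(3/4)^3$. Hence

$$Z\le1+\frac12+\frac16\sum_{i\ge0}\Big(\frac34\Big)^i=\frac{13}6.\qquad∎$$

For fixed $j$, the quantity (11) tends to $1/j!$ as $n\to\infty$. By dominated convergence, $\sqrt3$ can be replaced by $\sqrt{e-1}+o(1)$. This also recovers the asymptotic refinement in [SZ, Proposition 4.2].

### Proof of Theorem B(2)

After relabelling, $q=(\mathrm{id}+J)/n$, and

$$d_2(q^{*t})^2=\sum_{\lambda\ne(n)}d_\lambda\operatorname{tr}\big(\rho_\lambda(q)^{2t}\big).$$

By (2), a positive eigenvalue of $\rho_\lambda(q)$ is at most $e^{-j/n}$, where $j=n-\lambda_1\ge1$. A negative one has modulus at most $e^{-(j'+2)/n}$, where $j'=n-\lambda_1'\ge0$. By (3),

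$$d_2(q^{*t})^2\le\sum_{j\ge1}\frac{n^{2j}}{j!}e^{-2tj/n}+\sum_{j'\ge0}\frac{n^{2j'}}{j'!}e^{-2t(j'+2)/n}\le\Big(e-1+\frac e{n^4}\Big)e^{-2c}\le2e^{-2c}.\qquad∎$$
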